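\documentclass[reqno]{amsart}
\usepackage{amssymb, mathtools, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introthmA}{Theorem A}
\newtheorem*{introthmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Cat}{\textup{Cat}}
\newcommand{\CAT}{\textup{\textsc{Cat}}}
\newcommand{\GRAY}{\CAT_\omega^{\textup{lax}}}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Gg}{\mathcal G}
\newcommand{\id}{\textup{id}}
\newcommand{\incl}{\textup{incl}}
\newcommand{\op}{\textup{op}}
\newcommand{\h}{\textup{h}}
\newcommand{\sm}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
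\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator*{\colim}{colim}

\title{Lax functoriality is a property in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a functor out of a Gray-enriched $\infty$-category with cylinders, such as that of $(\infty,\infty)$-categories, has an enriched refinement as soon as it acts on homotopy classes of lax transformations. The refinement is unique, and every natural transformation between such functors is uniquely enriched. For the cartesian enrichment of $(\infty,n)$-categories, uniqueness fails for all $n\ge2$, but we prove it for functors preserving monomorphisms.

The main ingredient is a version of the Gray-enriched Yoneda lemma in which neither the functor nor the transformations are assumed to be enriched.
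\end{abstract}
\maketitle

\section*{Introduction}
Many constructions in higher category theory are easy to define as functors of $(\infty,1)$-categories. It is much harder to make them act on non-invertible higher cells, and to show that comparison maps respect this action. The Yoneda embedding is a good example. Its naturality with respect to left Kan extension was established in \cite{HHLN} and \cite{Ramzi}, and Ben-Moshe \cite{BenMoshe} asked for the corresponding $(\infty,2)$-categorical statement. Lenz \cite{Lenz} supplied this by proving that the identity of the $(\infty,1)$-category of $(\infty,1)$-categories has a unique $(\infty,2)$-functorial enhancement. Behind these results lies a general question: \emph{how much of a higher functor is determined by its underlying functor, and how can one tell that an enhancement exists?}

The question is most pressing for $(\infty,n)$-categories with $2\le n\le\infty$. Here cylinders, cones, joins, and slices interact with \emph{lax} transformations, and the appropriate framework is enrichment over the Gray tensor product of $(\infty,\infty)$-categories, developed by Gepner--Heine as \emph{oriented category theory} \cite{Oriented}. We will speak of \emph{Gray categories} and \emph{Gray functors}. A Gray functor has to act on lax transformations, on lax modifications, and so on in every dimension, and it has to respect the non-invertible interchange cells between all of these, up to coherent homotopy. Even in the strict setting this is a lot to ask: Ara and Maltsiniotis constructed the low-dimensional part of the functoriality of slices and left the rest as a conjecture \cite[Appendix C]{AM}, a problem later taken up in \cite{AG}.

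We prove that for weak higher categories, everything after the first step is automatic. Say that a Gray category \emph{has cylinders} if it admits tensors $X\otimes[m]$ with the ordinals $[m]$.

\begin{introthmA}[See Theorem~\ref{thm:main}]
Let $\K$ and $\LL$ be Gray categories with underlying $(\infty,1)$-categories $\Kk$ and $\Ll$, and assume that $\K$ has cylinders. Then the forgetful functor
\[
\Fun_{\textup{Gray}}(\K,\LL)\longrightarrow\Fun(\Kk,\Ll)
\]
is fully faithful. A functor lies in its essential image if and only if it can be made to act on homotopy classes of lax transformations, compatibly with composition and whiskering.
\end{introthmA}

The functors are not required to preserve any limits, colimits, or cylinders, and the criterion mentions neither higher cells nor interchange. It can be reduced further: it suffices to find, for each object of $\K$ separately, a single lax transformation satisfying four identities up to homotopy.

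One might expect the same rigidity for $(\infty,n+1)$-functors in the usual sense, that is, for the enrichment over the cartesian product. This is false, but it becomes true under a mild hypothesis:

\begin{introthmB}[See Proposition~\ref{prop:counter} and Theorem~\ref{thm:cartesian}]
Let $2\le n\le\infty$. There is an endofunctor of the $(\infty,1)$-category of $(\infty,n)$-categories with two inequivalent $(\infty,n+1)$-functorial enhancements. An endofunctor preserving monomorphisms has at most one such enhancement $\mathbb G$, and every natural transformation from an $(\infty,n+1)$-functor to $\mathbb G$ is uniquely $(\infty,n+1)$-natural.
\end{introthmB}

Every $(\infty,2)$-category is a Gray category, so Theorem~A contains Lenz's rigidity theorem. In that dimension, rigidity is closely tied to the uniqueness of adjunction data \cite{RV}. For instance, Abell\'an \cite{Abellan} shows that functors out of the simplex $2$-category embed fully faithfully into cosimplicial objects, with image described by adjointness conditions. Our concern is with higher dimensions, where the interchange law behind such arguments fails, and where the action on cells of unbounded dimension has to be produced from an action on transformations alone.

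The closest higher-dimensional work we know of is Loubaton's effectivity theorem for double $(\infty,n)$-categories \cite{Effectivity}, which settles conjectures of Gaitsgory--Rozenblyum on the functor of lax squares. The density statement in Proposition~\ref{prop:dense} can be deduced from his theorem, and we include a short independent proof. The calculation in Lemma~\ref{lem:cocycle} adapts the classical uniqueness of connections, or companions, in a double category \cite{BrownMosa,GrandisPare}.

\subsection*{Strategy and outline}
The forgetful functor in Theorem~A has a right adjoint once $\LL$ is enlarged suitably. Computing this adjoint amounts to determining the \emph{unenriched} natural transformations from a corepresented functor $\K(X,-)$ to a functor $H$. We will show that, if $H$ acts on homotopy classes of transformations, the answer is the one predicted by the enriched Yoneda lemma.

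Section~\ref{sec:cylinders} treats the one-dimensional part of this problem, which concerns cosimplicial objects. In Section~\ref{sec:yoneda} we iterate that result to reach all dimensions. This is possible because iterated Gray cylinders generate all $(\infty,\infty)$-categories, whereas iterated cartesian cylinders remain one-dimensional. Theorem~A is deduced in Section~\ref{sec:main}, and Theorem~B in Section~\ref{sec:cartesian}.

\subsection*{Conventions}
From now on \emph{$n$-category} means $(\infty,n)$-category, and \emph{category} means $1$-category. We write $\Cat_\omega$ for the limit of the categories $\Cat_n$ along the core functors. Each $\Cat_n\subset\Cat_\omega$ is closed under colimits, the inclusion has a right adjoint $\iota_n$, and $\id\simeq\colim_n\iota_n$. Spaces of unenriched natural transformations are denoted $\Nat$. We write $\otimes$ for the Gray tensor product, $\Lax(A,-)$ for the right adjoint of $A\otimes-$, and $(-)^A$ for the right adjoint of $-\otimes A$. We use the following standard facts.

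\begin{enumerate}[(G1)]
\item The Gray tensor product is a presentably monoidal structure on $\Cat_\omega$ with unit $[0]$. On the \emph{grids} $[n_1]\otimes\dots\otimes[n_k]$ it agrees with the strict Gray tensor product. The cubes $[1]^{\otimes k}$ generate $\Cat_\omega$ under colimits, and $\Cat_k\otimes\Cat_l\subset\Cat_{k+l}$. Each $\Cat_n$ is a monoidal localization of $\Cat_\omega$, and for $n=1$ the induced structure is the cartesian one. See \cite{Campion}.

\item Let $\Sigma_mA$ be the $\omega$-category with objects $0,\dots,m$ in which $\hom(i,j)$ is $A^{\times(j-i)}$ for $i\le j$ and empty otherwise. Naturally in $A$ and $[m]$, it is the pushout of $A\otimes[m]\leftarrow A\otimes\iota_0[m]\to\iota_0[m]$. Thus
\[
Y_m\coloneqq Y^{[m]}\times_{Y^{\times(m+1)}}(\iota_0Y)^{\times(m+1)}
\]
satisfies $\Map(A,Y_m)\simeq\Map(\Sigma_mA,Y)$ for $A$ in Joyal's category $\Theta$, and $Y_\bullet$ is the usual Segal object of $Y$. The functor $Y\mapsto Y_\bullet$ is fully faithful and sends $(k+1)$-categories to simplicial $k$-categories. See \cite[\S1]{Effectivity} and \cite[Lemma 2.5.1]{Masuda}.
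\end{enumerate}

A \emph{Gray category} $\K$ is a category enriched in $(\Cat_\omega,\otimes)$ in the sense of \cite{GH}, with composition $\K(X,Y)\otimes\K(Y,Z)\to\K(X,Z)$. Its underlying category is denoted by the corresponding calligraphic letter. By (G1), this includes categories enriched in $(\Cat_n,\otimes)$ for any $n$, and in particular $2$-categories. We write $\GRAY$ for $\Cat_\omega$ enriched via $\Lax$. A \emph{tensor} $X\otimes A$ is characterized by $\K(X\otimes A,-)\simeq\Lax(A,\K(X,-))$, and it is a Gray functor of $A$ where defined. If $\K$ has cylinders, it has tensors with all grids.

From enriched category theory \cite{Hinich,Heine} we need the following, valid over any presentably monoidal category $\mathcal V$.
\begin{enumerate}
\item[(E)] Every small $\mathcal V$-category embeds fully faithfully into a presentable right $\mathcal V$-module $\mathbb M$. For small $\K$, the category $\Fun_{\mathcal V}(\K,\mathbb M)$ is presentable, its colimits and equivalences are pointwise, and evaluation at $X$ has the left adjoint $A\mapsto A\otimes\K(X,-)$. Enriched functors between presentable modules are the same as lax linear functors.
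\end{enumerate}

A \emph{transformation} in $\K$ is a $1$-cell of some $\K(X,Y)$. We write $\circ$ for composition of transformations and a dot for whiskering. Equations between transformations are meant in the homotopy category $\h\K(X,Y)$ of $\iota_1\K(X,Y)$, and we suppress canonical equivalences such as $F(gf)\simeq F(g)F(f)$.

\section{Rigidity of cylinders}\label{sec:cylinders}
We begin by making the criterion in Theorem~A precise.

\begin{definition}
Let $\K$ and $\LL$ be Gray categories. A functor $F\colon\Kk\to\Ll$ \emph{acts on transformations} if the maps induced by $F$ on the fundamental groupoids of mapping spaces extend to functors of ordinary categories
\[
F\colon\h\K(X,Y)\to\h\LL(FX,FY)
\]
such that $F(g\cdot\alpha\cdot f)=Fg\cdot F\alpha\cdot Ff$ for all transformations $\alpha$ and all morphisms $f,g$ for which this makes sense.
\end{definition}

Gray functors act on transformations, and functors with this property are closed under composition. We regard $\Delta$ as a full Gray subcategory of $\GRAY$; its hom objects are the posets of monotone maps. The definition thus applies to cosimplicial objects $D\colon\Delta\to\Ll$. We denote a monotone map, and the map $D^m\to D^n$ it induces, by its list of values $\sm{i_0\dots i_m}$. The map $D^n\to D^0$ is called $p$.

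\begin{definition}\label{def:connection}
A \emph{connection} on a cosimplicial object $D$ in a Gray category is a transformation $\mu\colon\sm{001}\to\sm{011}$ between the two codegeneracies $D^2\to D^1$ such that, with
\[
\epsilon\coloneqq\mu\cdot\sm{01}\colon\sm{00}\to\id,\qquad
\eta\coloneqq\mu\cdot\sm{12}\colon\id\to\sm{11},\qquad
t\coloneqq\mu\cdot\sm{1}\colon\sm0\to\sm1,
\]
the following identities hold:
\begin{enumerate}[(C1)]
\item $\mu\cdot\sm{02}=\id$;
\item $\eta\circ\epsilon=t\cdot p$;
\item $p\cdot t=\id$;
\item $(\sm{12}\cdot t)\circ(\sm{01}\cdot t)=\sm{02}\cdot t$.
\end{enumerate}
\end{definition}

These identities hold in $\Delta$, whose hom objects are posets. Hence every cosimplicial object acting on transformations has a connection.

Let $\alpha\colon u\to v$ be a transformation in $\GRAY$, that is, a functor $A\otimes[1]\to B$. For a morphism $f\colon a\to b$ in $A$, restriction along $f\otimes[1]$ gives a lax square in $B$, whose $2$-cell we denote by
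\[
\alpha[f]\colon vf\circ\alpha_a\Longrightarrow\alpha_b\circ uf.
\]
Whether this $2$-cell has a left or a right inverse only depends on the equivalence classes of $\alpha$ and $f$. It is invertible if $\alpha$ or $f$ is. The descriptions of $[1]\otimes[2]$ and $[2]\otimes[1]$ show that for $\beta\colon v\to w$ and $g\colon b\to c$, the $2$-cells $(\beta\circ\alpha)[f]$ and $\alpha[g\circ f]$ are the respective composites of whiskered $2$-cells
\begin{align}
wf\circ\beta_a\circ\alpha_a&\xRightarrow{\;\beta[f]\;}\beta_b\circ vf\circ\alpha_a\xRightarrow{\;\alpha[f]\;}\beta_b\circ\alpha_b\circ uf,\label{eq:paste1}\\
vg\circ vf\circ\alpha_a&\xRightarrow{\;\alpha[f]\;}vg\circ\alpha_b\circ uf\xRightarrow{\;\alpha[g]\;}\alpha_c\circ ug\circ uf.\label{eq:paste2}
\end{align}
Note that $\alpha[f]$ comes last in one composite and first in the other. This will be our substitute for the interchange law.

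Now let $D$ be a cosimplicial $\omega$-category and let $x\in D^0$. We write $x_i\coloneqq\sm i(x)\in D^n$. A \emph{cocycle at $x$} is a morphism $s\colon x_0\to x_1$ in $D^1$ such that $p(s)\simeq\id_x$ and $s_{12}\circ s_{01}\simeq s_{02}$ in $D^2$, where $s_{ij}\coloneqq\sm{ij}(s)$. If $D$ has a connection, then the component $t_x$ is a cocycle by (C3) and (C4).

\begin{lemma}\label{lem:cocycle}
Let $D$ be a cosimplicial $\omega$-category with a connection, and let $s$ be a cocycle at $x$. Then $\epsilon[s]$ is invertible, and $s\simeq t_x$ as morphisms $x_0\to x_1$.
\begin{proof}
By (C1), the components $\epsilon_{x_0}$ and $\eta_{x_1}$ are identities.

By (C2) we have $(\eta\circ\epsilon)[s]\simeq t[p(s)]$, which is invertible since $p(s)$ is. In the decomposition \eqref{eq:paste1} of this $2$-cell, the last factor is $\epsilon[s]$ whiskered with $\eta_{x_1}$. Thus $\epsilon[s]$ has a right inverse.

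By (C1), the $2$-cell $\mu[s_{12}\circ s_{01}]\simeq\mu[s_{02}]\simeq(\mu\cdot\sm{02})[s]$ is invertible as well. In its decomposition \eqref{eq:paste2}, the first factor is $\mu[s_{01}]\simeq\epsilon[s]$ whiskered with the equivalence $\sm{011}(s_{12})\simeq\sm1(p(s))$. Thus $\epsilon[s]$ also has a left inverse.

Finally, the source of $\epsilon[s]$ is $s\circ\epsilon_{x_0}\simeq s$, and its target is $\epsilon_{x_1}\circ\sm0(p(s))\simeq t_x$.
\end{proof}
\end{lemma}

This determines cocycles up to homotopy. The next result is the coherent version; its hypothesis still involves only homotopy classes.

\begin{proposition}\label{prop:tot}
Let $D\colon\Delta\to\Cat_\omega$ act on transformations. Then evaluation at $[0]$ is an equivalence $\Nat([\bullet],D)\to\iota_0D^0$.
\begin{proof}
Fix $x\in D^0$. For $i\le j$ in $[n]$, let $t_{ij}\colon x_i\to x_j$ be the component at $x$ of $D(\sm i\le\sm j)$. Up to homotopy we have $t_{ii}=\id$ and $t_{jk}\circ t_{ij}=t_{ik}$. Moreover, for monotone maps $f\le g$, the functor $Df$ sends $t_{ij}$ to $t_{f(i)f(j)}$, and the component of $D(f\le g)$ at $x_i$ is $t_{f(i)g(i)}$.

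Let $M_{ij}\subset\Map_{\iota_1D^n}(x_i,x_j)$ be the path component of $t_{ij}$, and let $M\subset\Map_{\iota_1D^0}(x,x)$ be the component of the identity.

\smallskip
\emph{Step 1: the map $p\colon M_{ij}\to M$ is an equivalence.} It has the section $q(g)=t_{ij}\circ\sm i(g)$. To see that $qp\simeq\id$, let $r\colon[n]\to[n]$ be the map $\min(-,i)$ and put
\[
\alpha\coloneqq D(r\le\id),\qquad\beta\coloneqq D(r\le\sm{i\dots i}).
\]
Then $\alpha\cdot\sm{ij}=\sm{ij}\cdot\epsilon$ and $\beta\cdot\sm{ij}=\id$. As $t_{ij}=\sm{ij}(t_x)$, Lemma~\ref{lem:cocycle} for the cocycle $t_x$ shows that $\alpha[t_{ij}]$ and $\beta[t_{ij}]$ are invertible.

The $2$-cells $\alpha[f]$ for $f\in M_{ij}$ form a natural transformation between functors defined on the connected space $M_{ij}$, and likewise for $\beta[f]$. Both are invertible at one point, hence everywhere. Since $\alpha_{x_i}$, $\beta_{x_i}$, and $\beta_{x_j}$ are identities while $\alpha_{x_j}=t_{ij}$, they provide homotopies
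\[
f\simeq t_{ij}\circ Dr(f)\qquad\text{and}\qquad\sm i(p(f))\simeq Dr(f)
\]
of maps out of $M_{ij}$. Together these give $qp\simeq\id$.

\smallskip
\emph{Step 2: the fiber over $x$ as a limit.} Put $E^n\coloneqq D^n\times_{D^0}\{x\}$. As $[0]\in\Delta$ is terminal, maps from $[\bullet]$ to the constant cosimplicial object at $D^0$ are classified by $\iota_0D^0$. The fiber of the evaluation map over $x$ is therefore $\Nat([\bullet],E)$.

The cosimplicial set $\iota_0[\bullet]$ is corepresented by $[0]$, so $\Nat(\iota_0[\bullet],E)\simeq\iota_0E^0$ is contractible. Write both spaces of natural transformations as limits over the twisted arrow category of $\Delta$ and pass to fibers of the restriction map. This gives
\[
\Nat([\bullet],E)\simeq\lim_{\phi\colon[m]\to[n]}Z_\phi,\qquad
Z_\phi\simeq\prod_{i=1}^m\Map_{\iota_1E^n}(x_{\phi(i-1)},x_{\phi(i)}),
\]
where $Z_\phi$ is the space of functors $[m]\to E^n$ extending $i\mapsto x_{\phi(i)}$.

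\smallskip
\emph{Step 3: the limit is contractible.} For $i\le j$, call a morphism $x_i\to x_j$ of $E^n$ \emph{distinguished} if its image in $D^n$ lies in $M_{ij}$. The space of distinguished morphisms is the fiber of $M_{ij}\to M$ over $\id_x$, so it is contractible by Step 1. Distinguished morphisms contain the identities and are stable under composition and under cosimplicial operators.

The functors with distinguished edges therefore form a subdiagram of contractible path components $Z'_\phi\subset Z_\phi$. Its limit is a contractible path component of $\Nat([\bullet],E)$, and it remains to show that this component contains every $\sigma\colon[\bullet]\to E$. By naturality, $\sigma_{[1]}$ defines a cocycle $s$ at $x$, and the edge $i\le j$ of $\sigma_{[n]}$ lies over $s_{ij}$. Lemma~\ref{lem:cocycle} gives $s\simeq t_x$, so all these edges are distinguished.
\end{proof}
\end{proposition}

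\section{An unenriched Yoneda lemma}\label{sec:yoneda}
We now apply Proposition~\ref{prop:tot} in several directions at once. For this we need an indexing category of grids whose morphisms act on each tensor factor separately.

\begin{construction}
Let $\mathcal I$ be the category of the ordered sets $\{1,\dots,k\}$ for $k\ge0$ and increasing injections. Inserting copies of $[0]$ makes $k\mapsto\Delta^{\times k}$ into a functor on $\mathcal I$, and we write $\Gg\to\mathcal I$ for its cocartesian unstraightening. The objects of $\Gg$ are the finite sequences $\mathbf n=(n_1,\dots,n_k)$ of non-negative integers. Since $[0]$ is the monoidal unit, there is a functor
\[
\gamma\colon\Gg\to\Cat_\omega,\qquad\mathbf n\mapsto[n_1]\otimes\dots\otimes[n_k]
\]
inverting the cocartesian edges. Let $\gamma_k$ be its restriction to $\Delta^{\times k}$.

We write $Q$ and $Q_k$ for the endofunctors of $\Cat_\omega$ obtained by left Kan extending $\gamma$ and $\gamma_k$ along themselves. Thus $QX=\colim_{\gamma(\mathbf n)\to X}\gamma(\mathbf n)$, and there is a canonical map $Q\to\id$.
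\end{construction}

\begin{lemma}\label{lem:grids}
Let $\K$ be a Gray category with cylinders, let $X\in\Kk$, and let $H\colon\Kk\to\Cat_\omega$ act on transformations. Then evaluation at $(0,\dots,0)$ and at the empty sequence, respectively, defines equivalences
\[
\Nat(\gamma_k,H(X\otimes\gamma_k))\simeq\iota_0H(X)\qquad\text{and}\qquad\Nat(\gamma,H(X\otimes\gamma))\simeq\iota_0H(X).
\]
\begin{proof}
For grids $A$ and $B$, the cosimplicial $\omega$-category $\Lax(A,H((X\otimes B)\otimes[\bullet]))$ is a composite of $H$ with Gray functors, so it acts on transformations. By Proposition~\ref{prop:tot}, evaluation at $[0]$ is an equivalence
\[
\int_{[m]\in\Delta}\Map\big(A\otimes[m],H(X\otimes B\otimes[m])\big)\longrightarrow\Map\big(A,H(X\otimes B)\big).
\]
Taking the end over $\Delta^{\times k}$ shows that restriction from $\Nat(\gamma_{k+1},H(X\otimes\gamma_{k+1}))$ to $\Nat(\gamma_k,H(X\otimes\gamma_k))$ is an equivalence. The first claim follows by induction.

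The localization of $\Gg$ at the cocartesian edges is $\colim_{\mathcal I}\Delta^{\times k}$, whence
\[
\Nat(\gamma,H(X\otimes\gamma))\simeq\lim_{k\in\mathcal I^\op}\Nat(\gamma_k,H(X\otimes\gamma_k)).
\]
By the first claim, all maps in this diagram are equivalences. As $\mathcal I$ has an initial object, it is weakly contractible, and the second claim follows.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:retract}
The endofunctor $\iota_k$ of $\Cat_\omega$ is a retract of $Q_k$.
\begin{proof}
We have $Q_0=\iota_0$. The coend formula for Kan extensions gives $Q_{k+1}X\simeq\int^{[m]}Q_k(X^{[m]})\otimes[m]$. By induction, $Q_{k+1}$ therefore has the functor
\[
PX\coloneqq\int^{[m]}\iota_k(X^{[m]})\otimes[m]
\]
as a retract. Put $Y=\iota_{k+1}X$. By (G1), $PX$ is a $(k+1)$-category, so the evaluation map $PX\to X$ factors through $Y$. By (G2), $Y_m$ is a $k$-category, so $Y_m\to X^{[m]}$ factors through $\iota_k(X^{[m]})$. We obtain natural maps
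\[
\int^{[m]}Y_m\otimes[m]\longrightarrow PX\longrightarrow Y,
\]
and it suffices to show that their composite is an equivalence.

Maps from its source to an $\omega$-category $Z$ are the same as simplicial maps $Y_\bullet\to Z^{[\bullet]}$. As $Y_0$ is a space, these factor uniquely through $Z_\bullet$. The claim thus reduces to the equivalence $\Map(Y,Z)\simeq\Nat(Y_\bullet,Z_\bullet)$ from (G2).
\end{proof}
\end{lemma}

Following an idea from the proof of \cite[Proposition 1.2]{Lenz}, we can now recognize the identity functor by showing that the relevant endomorphisms are trivial.

\begin{proposition}[cf.~\cite{Effectivity}]\label{prop:dense}
The functor $\gamma$ is dense: the map $Q\to\id$ is an equivalence.
\begin{proof}
We first show that $Q$ acts on transformations. Let $u\colon\gamma\to Q\gamma$ be the unit. As $-\otimes[m]$ preserves colimits, the functor $(X,[m])\mapsto QX\otimes[m]$ is the left Kan extension of $(\mathbf n,[m])\mapsto\gamma(\mathbf n,m)$ along $\gamma\times\id_\Delta$. The maps $u_{(\mathbf n,m)}$ therefore induce a map
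\[
c_{X,m}\colon QX\otimes[m]\longrightarrow Q(X\otimes[m])
\]
natural in $X$ and $[m]$. The natural maps $\mathbf n\to(\mathbf n,0)$ in $\Gg$ are sent to identities by $\gamma$ and identify $u_{(-,0)}$ with $u$, so $c_{-,0}\simeq\id_Q$. Applying $Q$ and restricting along $c$ now gives maps
\[
\Map(X\otimes[m],Y)\longrightarrow\Map(QX\otimes[m],QY).
\]
These assemble into functors $\iota_1\Lax(X,Y)\to\iota_1\Lax(QX,QY)$ that are natural in $X$ and $Y$ and extend the effect of $Q$ on mapping spaces. This is the desired action.

Next, $Q[0]=\colim_\Gg\gamma$ can be computed fiberwise over $\mathcal I$. Each fiber has a terminal object, at which $\gamma$ takes the value $[0]$, and $\mathcal I$ is weakly contractible. Hence $Q[0]\simeq[0]$.

Let $H$ be either $\id$ or $Q$. Lemma~\ref{lem:grids} for $\K=\GRAY$ and $X=[0]$ shows that $\Nat(Q,H)$ and all $\Nat(Q_k,H)$ are contractible. By Lemma~\ref{lem:retract} the spaces $\Nat(\iota_k,H)$ are then contractible, and so is their limit $\Nat(\id,H)$. Thus all four mapping spaces between $Q$ and $\id$ are contractible, and any map $Q\to\id$ is an equivalence.
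\end{proof}
\end{proposition}

\begin{theorem}\label{thm:yoneda}
Let $\K$ be a Gray category with cylinders, and let $H\colon\Kk\to\Cat_\omega$ act on transformations. Then for every $X\in\Kk$, evaluation at $\id_X$ is an equivalence
\[
\Nat(\K(X,-),H)\longrightarrow\iota_0H(X).
\]
\begin{proof}
Maps $X\otimes\gamma(\mathbf n)\to Y$ correspond to maps $\gamma(\mathbf n)\to\K(X,Y)$. By the pointwise formula, the left Kan extension of $\gamma$ along $X\otimes\gamma\colon\Gg\to\Kk$ is therefore $Q\K(X,-)$, which is $\K(X,-)$ by Proposition~\ref{prop:dense}. We obtain
\[
\Nat(\K(X,-),H)\simeq\Nat(\gamma,H(X\otimes\gamma)),
\]
with evaluation at $\id_X$ corresponding to evaluation at the empty sequence. Lemma~\ref{lem:grids} completes the proof.
\end{proof}
\end{theorem}

\section{Rigidity of Gray functors}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $\K$ and $\LL$ be Gray categories such that $\K$ has cylinders. Then the forgetful functor $U\colon\Fun_{\textup{Gray}}(\K,\LL)\to\Fun(\Kk,\Ll)$ is fully faithful. Moreover, the following are equivalent for a functor $F\colon\Kk\to\Ll$:
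\begin{enumerate}[\upshape(1)]
\item $F$ admits an enhancement to a Gray functor, necessarily unique up to contractible choice.
\item $F$ acts on transformations.
\item For every $X\in\Kk$, the cosimplicial object $F(X\otimes[\bullet])$ admits a connection.
\end{enumerate}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate.

For $(3)\Rightarrow(2)$, choose a connection for each $X$. Let $t_X$ be the resulting transformation $t$ between the two maps $FX\to F(X\otimes[1])$. We first show that these unrelated choices are natural up to homotopy. Given $f\colon X\to Y$, the cosimplicial $\omega$-category $\LL(FX,F(Y\otimes[\bullet]))$ inherits a connection, whose associated cocycle at $Ff$ is $t_Y\cdot Ff$. On the other hand, $F(f\otimes[1])\cdot t_X$ is a cocycle at $Ff$ by (C3) and (C4) for $X$. Lemma~\ref{lem:cocycle} thus gives
\begin{equation}\label{eq:natural}
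F(f\otimes[1])\cdot t_X=t_Y\cdot Ff.
\end{equation}

For a transformation $\alpha$ classified by $\hat\alpha\colon X\otimes[1]\to Y$, we now set $F\alpha\coloneqq F\hat\alpha\cdot t_X$. This formula defines a map of spaces
\[
\Map([1],\K(X,Y))\longrightarrow\Map([1],\LL(FX,FY))
\]
lying over the map induced by $F$ on sources and targets. It is therefore well-defined on homotopy classes and compatible with composition with invertible transformations. It preserves identities by (C3), so it extends the given map of fundamental groupoids. It preserves composition by (C4), since composable pairs are classified by maps out of $X\otimes[2]$. Finally, $F(g\cdot\alpha)=Fg\cdot F\alpha$ holds by construction, and $F(\alpha\cdot f)=F\alpha\cdot Ff$ follows from \eqref{eq:natural}.

It remains to prove $(2)\Rightarrow(1)$ and full faithfulness. After enlarging the universe we may assume that $\K$ and $\LL$ are small. Both claims pass to full subcategories of the target, so we may then replace $\LL$ by a presentable $\Cat_\omega$-module $\mathbb M$. By (E), the functor $U$ is now conservative and has a right adjoint $R$. For $A\in\mathcal M$ and $X\in\Kk$ we have
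\begin{equation}\label{eq:radj}
\Map(A,(RF)(X))\simeq\Nat(A\otimes\K(X,-),F)\simeq\Nat\big(\K(X,-),\mathbb M(A,F(-))\big),
\end{equation}
and the counit $URF\to F$ corresponds to evaluation at $\id_X$.

If $F$ acts on transformations, then so does $\mathbb M(A,F(-))$. Theorem~\ref{thm:yoneda} then shows that $URF\to F$ is an equivalence, so $RF$ is an enhancement of $F$. In particular, the counit is invertible at $U\mathbb F$ for every Gray functor $\mathbb F$. By the triangle identity and conservativity of $U$, the unit $\mathbb F\to RU\mathbb F$ is invertible too. Hence $U$ is fully faithful.
\end{proof}
\end{theorem}

It follows, for example, that a monad on $\Kk$ lifts uniquely to a Gray monad as soon as its underlying endofunctor acts on transformations. The enrichment itself is also determined by its lowest layer:

\begin{corollary}
Let $\K$ and $\LL$ be Gray categories with cylinders. An equivalence $F\colon\Kk\to\Ll$ that acts on transformations through equivalences $\h\K(X,Y)\to\h\LL(FX,FY)$ lifts uniquely to an equivalence $\K\simeq\LL$.
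\begin{proof}
The inverse of $F$ also acts on transformations, so both functors lift. The equivalences $F^{-1}F\simeq\id$ and $FF^{-1}\simeq\id$ lift by full faithfulness.
\end{proof}
\end{corollary}

Similarly, linearity over the Gray tensor product can be checked on a finite diagram, one object at a time:

\begin{corollary}
Let $F\colon\mathcal M\to\mathcal N$ be a colimit-preserving functor between presentable right $\Cat_\omega$-modules. Then $F$ admits a $\Cat_\omega$-linear structure if and only if for every $X\in\mathcal M$ the restrictions of $FX\otimes[\bullet]$ and $F(X\otimes[\bullet])$ to $\Delta_{\le2}$ are equivalent. In this case the linear structure is unique.
\begin{proof}
The condition is clearly necessary. Conversely, suppose $e\colon FX\otimes[\bullet]\to F(X\otimes[\bullet])$ is such an equivalence. After precomposing with $e_0^{-1}\otimes[\bullet]$ we may assume $e_0=\id$. Connections only involve $\Delta_{\le2}$, so $F(X\otimes[\bullet])$ admits one. As this holds for every $X$, the theorem equips $F$ with a unique lax linear structure.

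Both $e_1$ and the structure map $FX\otimes[1]\to F(X\otimes[1])$ define cocycles at $\id_{FX}$ in $\mathbb N(FX,F(X\otimes[\bullet]))$. They are homotopic by Lemma~\ref{lem:cocycle}, so the structure map is invertible. The class of $A$ for which $FX\otimes A\to F(X\otimes A)$ is invertible for all $X$ thus contains $[0]$ and $[1]$. It is closed under tensor products and colimits, hence is all of $\Cat_\omega$.
\end{proof}
\end{corollary}

\section{Naturality for the cartesian enrichment}\label{sec:cartesian}
Fix $2\le n\le\omega$, and let $\CAT_n\subset\widehat{\CAT}_n$ be the $(n+1)$-categories of small and of large $n$-categories. Their hom objects are the cartesian internal homs $\Fun(A,B)$. We first show that the analogue of Theorem~\ref{thm:main} fails here, although $\CAT_n$ has all tensors and cotensors.

\begin{proposition}\label{prop:counter}
There is a functor $G\colon\Cat_n\to\Cat_n$ with two enhancements $\CAT_n\to\CAT_n$ that are not equivalent as $(n+1)$-functors.
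\begin{proof}
A commutative idempotent monoid $M$ has no non-trivial units. Its double delooping $B^2M$ is therefore a \emph{gaunt} $2$-category: it is strict and its only invertible cells are identities. In particular, mapping spaces into it are discrete. The functor $B^2$ from such monoids to $\Cat_n$ has a left adjoint $N$. The monoid $N(A)$ is generated by the classes $[\alpha]$ of the $2$-cells of $A$; identities have class $0$, and both compositions become addition. Put
\[
G(A)\coloneqq\coprod_{C}B^2N(C),
\]
where $C$ runs through the connected components of $A$.

We claim that $G$ preserves finite products. Clearly $G[0]=[0]$, so we have to show that $N(C\times C')\to N(C)\times N(C')$ is bijective for connected $C$ and $C'$. Let $\alpha$ be a $2$-cell between morphisms $x\to y$ of $C$, and $\alpha'$ one between morphisms $x'\to y'$ of $C'$. Writing $(\alpha,\alpha')$ as a horizontal composite in two ways gives
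\[
[(\alpha,x')]+[(y,\alpha')]=[(\alpha,\alpha')]=[(x,\alpha')]+[(\alpha,y')].
\]
Taking $\alpha'$ to be an identity and using that $C'$ is connected, we see that $[(\alpha,x')]$ does not depend on $x'$. The same holds in the other variable. Any choice of base points therefore gives a surjection $N(C)\times N(C')\to N(C\times C')$. As this is a section of the map in question, the claim follows.

Every natural transformation $\sigma\colon\id\to G$ now defines an enhancement of $G$, given on hom objects by
\[
\Fun(A,B)\xrightarrow{\;\sigma\;}G\Fun(A,B)\longrightarrow\Fun(GA,GB).
\]
The second map is adjoint to $G$ applied to the evaluation map. Compatibility with identities and composition follows from naturality of $\sigma$ and the claim. There are no higher coherences to provide, since $\Fun(GA,GB)$ is gaunt.

There are two evident choices of $\sigma$: on each component $C$ we may take either the unit $C\to B^2N(C)$ or the constant map. Let $A=[0]$ and let $B$ be the free $2$-cell, so that $N(B)$ has two elements. The first enhancement sends the generating $2$-cell of $\Fun(A,B)\simeq B$ to a non-invertible $2$-cell, while the second sends it to an identity. The two are thus inequivalent.
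\end{proof}
\end{proposition}

The functor just constructed does not preserve monomorphisms, and no counterexample can:

\begin{theorem}\label{thm:cartesian}
Let $\mathbb F,\mathbb G\colon\CAT_n\to\widehat{\CAT}_n$ be $(n+1)$-functors with underlying functors $F,G$, and assume that $G$ preserves monomorphisms. Then the forgetful map from the space of $(n+1)$-natural transformations $\mathbb F\to\mathbb G$ to $\Nat(F,G)$ is an equivalence. In particular, the space of enhancements of $G$ is contractible.
\begin{proof}
As in the proof of Theorem~\ref{thm:main}, it suffices to show that the counit $URG\to G$ is an equivalence. The analogue of \eqref{eq:radj} and the adjunction between $X\times-$ and $\Fun(X,-)$ give
\[
\Map(A,(RG)(X))\simeq\Nat\big(\incl,\Fun(A,G(X\times-))\big).
\]
The functor $\Fun(A,G(X\times-))$ is again enriched and preserves monomorphisms. Since $\incl\simeq\colim_k\iota_k$, it is enough to prove the following for all finite $1\le k\le n$:
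\begin{enumerate}
\item[$(*_k)$] If $H\colon\Cat_n\to\widehat{\Cat}_n$ underlies an $(n+1)$-functor and preserves monomorphisms, then the evaluation map $\Nat(\iota_k,H)\to\iota_0H[0]$ is an equivalence.
\end{enumerate}
For $k=1$ the source is $\Nat([\bullet],\iota_1H[\bullet])$, and Proposition~\ref{prop:tot} applies.

Assume $(*_k)$ with $k<n$. The evaluation map in $(*_{k+1})$ has a section by the enriched Yoneda lemma. It suffices to show that evaluation is injective on path components for every $H$. Indeed, applying this to $\Fun(S,H(-))$ for the space $S=\Nat(\iota_{k+1},H)$ shows that the section is also a left inverse. So let $\sigma,\tau\colon\iota_{k+1}\to H$ be homotopic at $[0]$. By $(*_k)$, their restrictions to $\Cat_k$ are homotopic.

For $C\in\Theta_2$, let $TC$ be the $2$-category whose objects are the pairs $(y,P)$ of an object of $C$ and a finite poset, with
\[
TC\big((y,P),(y',P')\big)=\Fun(P,C(y,y')\times P')
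\]
and the evident composition. This is functorial in $C$, and $y\mapsto(y,[0])$ is a natural fully faithful functor $C\to TC$. Moreover, $TC$ has cylinders $(y,P\times[m])$. By Theorem~\ref{thm:main}, the inclusion $\iota_1TC\to TC$ is therefore an epimorphism of $2$-categories, and hence of $n$-categories.

For $\mathbf m\in\Delta^{\times(k-1)}$ write $\Sigma_{\mathbf m}=\Sigma_{m_1}\cdots\Sigma_{m_{k-1}}$, and consider the natural transformations
\[
\Sigma_{\mathbf m}C\xrightarrow{\;j\;}\Sigma_{\mathbf m}TC\xleftarrow{\;e\;}\Sigma_{\mathbf m}\iota_1TC
\]
of functors $\Theta_2\times\Delta^{\times(k-1)}\to\Cat_{k+1}$. The explicit description of $\Sigma_m$ shows that it preserves monomorphisms, so $j$ is a monomorphism. By (G2) it also preserves pushouts, so $e$ is an epimorphism.

The source of $e$ takes values in $k$-categories. Hence $\sigma e\simeq H(e)\sigma\simeq H(e)\tau\simeq\tau e$ as natural transformations, and canceling $e$ shows that $\sigma$ and $\tau$ agree on the middle functor. It follows that $H(j)\sigma\simeq\sigma j\simeq\tau j\simeq H(j)\tau$. Since $H(j)$ is a monomorphism, $\sigma$ and $\tau$ also agree on the functor $(C,\mathbf m)\mapsto\Sigma_{\mathbf m}C$. Iterating (G2) shows that this functor is dense in $\Cat_{k+1}$, so its left Kan extension along itself is $\iota_{k+1}$. We conclude that $\sigma\simeq\tau$.
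\end{proof}
\end{theorem}

We close by returning to the Yoneda embedding. The argument of \cite[Proposition~2.1]{Lenz} now applies in every dimension:

\begin{corollary}
Let $\mathbb P\colon\CAT_n\to\widehat{\CAT}_n$ be an $(n+1)$-functor with underlying functor $P$. Every pointwise fully faithful natural transformation $y\colon\incl\to P$ is uniquely $(n+1)$-natural. In particular, this holds for the Yoneda embedding of $n$-categories and any enhancement of the free cocompletion functor.
\begin{proof}
The essential images of the components of $y$ form an enriched subfunctor $\mathbb G\subset\mathbb P$, through which $y$ and all of its enhancements factor uniquely. The underlying functor of $\mathbb G$ is equivalent to $\incl$, so it preserves monomorphisms, and Theorem~\ref{thm:cartesian} applies.
\end{proof}
\end{corollary}

\begin{thebibliography}{HHLN23}
\bibitem[Abe26]{Abellan} F.~Abell\'an, \emph{Free bifibrations of $(\infty,2)$-categories, 2-simplicial objects and the walking adjunction}, arXiv:2609.17282.
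\bibitem[AG25]{AG} D.~Ara and L.~Guetta, \emph{Lax functorialities of the comma construction for $\omega$-categories}, preprint, 2025.
\bibitem[AM20]{AM} D.~Ara and G.~Maltsiniotis, \emph{Joint et tranches pour les $\infty$-cat\'egories strictes}, M\'em. Soc. Math. Fr. \textbf{165} (2020).
\bibitem[Ben24]{BenMoshe} S.~Ben-Moshe, \emph{Uniqueness and $(\infty,2)$-naturality of Yoneda}, preprint, 2024.
\bibitem[BM99]{BrownMosa} R.~Brown and G.~H.~Mosa, \emph{Double categories, 2-categories, thin structures and connections}, Theory Appl. Categ. \textbf{5} (1999).
\bibitem[Cam23]{Campion} T.~Campion, \emph{The Gray tensor product of $(\infty,n)$-categories}, arXiv:2311.00205.
\bibitem[GH15]{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. \textbf{279} (2015).
\bibitem[GHe25]{Oriented} D.~Gepner and H.~Heine, \emph{Oriented category theory}, preprint, 2025; see also \emph{Colimits in oriented category theory}, arXiv:2608.02592.
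\bibitem[GP04]{GrandisPare} M.~Grandis and R.~Par\'e, \emph{Adjoint for double categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{45} (2004).
\bibitem[HHLN23]{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens, and J.~Nuiten, \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}, Forum Math. Sigma \textbf{11} (2023).
\bibitem[Hei23]{Heine} H.~Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. \textbf{417} (2023).
\bibitem[Hin20]{Hinich} V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. \textbf{367} (2020).
\bibitem[Len25]{Lenz} T.~Lenz, \emph{Revisiting $(\infty,2)$-naturality of the Yoneda embedding}, arXiv preprint, August 2025.
\bibitem[Lou25]{Effectivity} F.~Loubaton, \emph{Effectivity of generalized double $\infty$-categories}, arXiv:2503.19242.
\bibitem[Mas26]{Masuda} N.~Masuda, \emph{The algebra of categorical spectra}, arXiv:2605.03114.
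\bibitem[Ram23]{Ramzi} M.~Ramzi, \emph{An elementary proof of the naturality of the Yoneda embedding}, Proc. Amer. Math. Soc. \textbf{151} (2023).
\bibitem[RV16]{RV} E.~Riehl and D.~Verity, \emph{Homotopy coherent adjunctions and the formal theory of monads}, Adv. Math. \textbf{286} (2016).
\end{thebibliography}
\end{document}
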